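\documentclass[prb,preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Effects of a weak intrabilayer coupling on the low-temperature
correlations of the two-layer Heisenberg antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin correlations of two weakly coupled Heisenberg planes, a model of
YBa$_2$Cu$_3$O$_6$, are calculated analytically in the renormalized classical
regime. The correlation length is obtained to two-loop order as a function of
the temperature $T$ and the optical magnon gap $\Delta$. Its correction of
order $T$, previously taken over from the single plane, is shown to be a
universal function of $\Delta/T$, which is given explicitly. For
$\Delta\ll T$ the large logarithms are summed, leading to a scaling law with
an exact amplitude that relates the bilayer correlation length to the square
of the single-plane one. The enhancements of the staggered structure factor
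and of the spin-echo decay rate $1/T_{2G}$ follow to the same accuracy. The
results are asymptotic, and apply at temperatures below those reached in
existing simulations.
\end{abstract}

\maketitle

The CuO$_2$ planes of YBa$_2$Cu$_3$O$_6$ come in pairs, and the exchange $J_2$
within a pair is about a tenth of the in-plane exchange
$J_1$.\cite{reznik,hayden} Sandvik and Scalapino\cite{ss} showed by quantum
Monte Carlo (QMC) simulations that so weak a coupling strongly enhances the
antiferromagnetic correlations, and proposed to detect it through the NMR
spin-echo decay rate $1/T_{2G}$. Their results cover three nonzero couplings
and end near $T/J_1=0.4$, where the correlation length outgrows the lattice.
Yin, Troyer, and Chakravarty\cite{yc,ytc} continued the simulations to
$T/J_1=0.35$ for $J_2/J_1=0.08$, and derived a low-temperature formula for the
correlation length from one-loop flow equations. To our knowledge theirs is
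the most accurate analytical result so far. It is less complete than the
theory of a single plane, where a two-loop calculation also fixes the leading
correction in $T$.\cite{hn}

Here we carry out the two-loop calculation for the spin-$1/2$ square-lattice
bilayer
\begin{equation}
H=J_1\sum_{a=1,2}\sum_{\langle i,j\rangle}\vec S_{ai}\cdot\vec S_{aj}
+J_2\sum_i\vec S_{1i}\cdot\vec S_{2i},
\label{ham}
\end{equation}
with $T,J_2\ll J_1$. We also treat couplings that are exponentially small in
$J_1/T$, for which the one-loop formula fails already at leading order. The
method is a controlled expansion in the low-energy field theory, combined with
the known exact mass gap of the classical O(3) model. It has the same status
as the single-plane theory, and we do not claim mathematical rigor. We set
$\hbar$, $k_B$, and the lattice constant to unity.

An isolated plane has an ordered ground state, with sublattice magnetization
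$M=0.30745$, spin stiffness $\rho=0.18075J_1$, and spin-wave velocity
$c=1.6588J_1$.\cite{sandvik} At low temperatures it is in the renormalized
classical (RC) regime of Chakravarty, Halperin, and Nelson.\cite{chn} Its
correlation length, as obtained by Hasenfratz and Niedermayer,\cite{hn} is
\begin{equation}
\xi_1=\frac{e}{8}\,\frac{c}{2\pi\rho}\,e^{2\pi\rho/T}
\Bigl[1-\frac{T}{4\pi\rho}+O(T^2)\Bigr].
\label{xi1}
\end{equation}
For the bilayer, let $\rho_b$ be the exact ground-state stiffness of the two
planes together, and let $\Delta$ be the ground-state optical gap. We define
\[
t=\frac{T}{2\pi\rho_b},\qquad x=\frac{\Delta}{T},\qquad
\lambda=\ln(1-e^{-x}),\qquad b(w)=\frac{1}{e^w-1}.
\]
Our main result, for $t\to0$ at fixed $x$, is
\begin{eqnarray}
\xi&=&\frac{e}{8}\,\frac{c}{2\pi\rho_b}\,e^{2\pi\rho_b/T}\,(1-e^{-x})
\bigl[1+t\,f(x)+O(t^2)\bigr],
\label{main}\\
f(x)&=&-\frac12+\Bigl(2+\frac x2\coth\frac x2\Bigr)\lambda+\frac12h(x),
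\label{f}
\end{eqnarray}
where
\begin{eqnarray}
h(x)&=&-\frac{5}{6x}\int_0^{2x}dw\,w^2b(w)
-\int_{2x}^\infty dw\Bigl(2w-\frac{4x^2}{3w}\Bigr)b(w)
\nonumber\\
&&+\frac2x\int_x^\infty dE\,b(E)\int_{E-x}^{E+x}dw\,(x^2-E^2+Ew-w^2)
\Bigl[\frac{\coth(w/2)}{2w}-\frac1{w^2}\Bigr].
\label{h}
\end{eqnarray}
The factor in front of the bracket in (\ref{main}) is due to
Refs.~\onlinecite{yc,ytc}. The bracket was there carried over from the single
plane, which amounts to $f=-\frac12-\lambda$ when the momentum cutoff is set
to $T/c$. At $x=1.5$, a value typical of YBa$_2$Cu$_3$O$_6$, that expression
gives $-0.25$. Evaluating (\ref{h}) by hand, we instead find $h\approx-1.6$
and $f\approx-2.1$.

The starting point is the two-layer $\sigma$-model.\cite{ytc,cm} In each plane
the staggered spin is $M\vec n_a$ with $\vec n_a^2=1$, the sign being opposite
in the two planes. To first order in $J_2$ the coupling is then
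$-J_2M^2\vec n_1\cdot\vec n_2$, and the Euclidean Lagrangian is
\begin{equation}
{\cal L}=\frac\rho2\Bigl[\sum_a(\partial_\mu\vec n_a)^2
+\frac{\Delta_0^2}{2}(\vec n_1-\vec n_2)^2\Bigr],\qquad
\Delta_0^2=\frac{2J_2M^2c^2}{\rho}.
\label{lag}
\end{equation}
We put $c=1$ during the calculation. If derivatives, $T$, and $\Delta_0$ all
count as order $p$, each loop costs a factor $p/\rho$. Symmetry excludes terms
of order $p^3$. The omitted terms of order $p^4$ contain four derivatives, or
$J_2$ and two derivatives, or $J_2^2$. At tree level they shift $\rho_b$, $c$,
and $\Delta$ by $T$-independent amounts of relative order $p^2$. The first
shift is absorbed by using the exact $\rho_b$, and the other two change $\xi$
only at order $t^2$. Loops containing these terms also enter $\xi$ at order
$t^2$. Hence (\ref{lag}) is sufficient.

At distances beyond $1/T$ and $1/\Delta$, the only remaining field is the
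static common direction $\vec N$ of the two planes. Its action is
$(1/2g)\int d^2r(\nabla\vec N)^2$, and the staggered spin is $\bar M\vec N$.
We need the following known properties of this classical model. In the
$\overline{\rm MS}$ scheme at scale $\mu$, with $\ell=2\pi/g$, the flow
equations are\cite{bzj}
\begin{equation}
\frac{d\ell}{d\ln\mu}=1+\frac1\ell+\frac{5}{4\ell^2}+O(\ell^{-3}),\qquad
\frac{d\ln\bar M}{d\ln\mu}=\frac1\ell+O(\ell^{-3}).
\label{rg}
\end{equation}
The exact mass gap\cite{hmn} $1/\xi=(8/e)\Lambda_{\overline{\rm MS}}$ then gives
\begin{equation}
\xi=\frac e8\,\frac{e^{\ell}}{\mu\ell}
\Bigl[1+\frac1{4\ell}+O(\ell^{-2})\Bigr].
\label{gap}
\end{equation}
The staggered $zz$ correlation function has the form
\begin{equation}
C(r)={\cal A}^2\Phi(r/\xi),\qquad
{\cal A}=\frac{\bar M}{\ell+1}\bigl[1+O(\ell^{-2})\bigr],
\label{amp}
\end{equation}
where $\Phi$ is universal and ${\cal A}$ is independent of $\mu$ by
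(\ref{rg}). These relations hold both for one plane and for the bilayer, which
we distinguish by subscripts $1$ and $b$ on $\ell$ and $\bar M$. The task is
to calculate $\ell_b$ and $\bar M_b$.

We obtain $\ell_b$ by matching the response to a twist, using dimensional
reduction\cite{hn,bn} in $d=2-2\epsilon$ space dimensions. When the integrands
are expanded in the twist, all loops of the classical model are scaleless and
vanish. Its bare $1/g$ is therefore $\rho_{\rm eff}/T$, where $\rho_{\rm eff}$
is the stiffness of (\ref{lag}) calculated by the same rules. We write
\[
\vec n_a=\bigl(\sqrt{1-z_a^2}\cos\theta_a,\ \sqrt{1-z_a^2}\sin\theta_a,\ z_a\bigr),
\qquad \theta=\theta_1-\theta_2 .
\]
The quadratic and quartic parts of ${\cal L}/\rho$ are
\begin{eqnarray}
{\cal L}_2&=&\frac12\sum_a\bigl[(\partial\theta_a)^2+(\partial z_a)^2\bigr]
+\frac{\Delta_0^2}{4}\bigl[\theta^2+(z_1-z_2)^2\bigr],
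\nonumber\\
{\cal L}_4&=&\frac12\sum_az_a^2\bigl[(\partial z_a)^2-(\partial\theta_a)^2\bigr]
+\frac{\Delta_0^2}{4}\Bigl[\frac{(z_1^2-z_2^2)^2}{4}
-\frac{(z_1^2+z_2^2)\theta^2}{2}-\frac{\theta^4}{12}\Bigr].
\label{quartic}
\end{eqnarray}
A twist $\kappa$ along a spatial direction replaces $\partial_\parallel\theta_a$
by $\partial_\parallel\theta_a+\kappa$. The second derivative of the free
energy with respect to $\kappa$ is
\begin{equation}
\rho_{\rm eff}=\rho\sum_a\langle1-z_a^2\rangle
-\rho^2\int_X\langle j(X)j(0)\rangle,\qquad
j=\sum_az_a^2\,\partial_\parallel\theta_a ,
\label{response}
\end{equation}
where $X$ runs over space and imaginary time.

Both $z_a$ and $\theta_a$ have the propagator $G_{ab}/\rho$, with
$G_{11}=(G_0+G_\Delta)/2$ and $G_{12}=(G_0-G_\Delta)/2$. Here $G_0$ is massless
and $G_\Delta$ has mass $\Delta_0$. Let
\[
P(m)=\int_k\frac{1}{k^2+m^2}
=\frac{1}{4\pi\epsilon}\Bigl(\frac{\mu}{m}\Bigr)^{2\epsilon}[1+O(\epsilon^2)],
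\qquad L=\ln\frac{\mu}{T}.
\]
Summing $P$ over Matsubara frequencies gives, up to $O(\epsilon)$,
\begin{equation}
I_0\equiv G_0(0)=-\frac{T}{4\pi}\Bigl(\frac1\epsilon+2L\Bigr),\qquad
I\equiv G_\Delta(0)=-\frac{T}{2\pi}\ln\Bigl(2\sinh\frac{\Delta_0}{2T}\Bigr).
\label{tad}
\end{equation}

To evaluate the first term of (\ref{response}), we add $\frac12s\sum_az_a^2$
to ${\cal L}_2$. This changes $I_0$ and $I$ for the $z$ field into $K_+$ and
$K_-$. With $K=(K_++K_-)/2$, we have
$\rho\langle(\partial z_a)^2\rangle=-\Delta_0^2K_-/2-sK$ and
$\rho\langle(\partial\theta_a)^2\rangle=-\Delta_0^2I/2$. Wick's theorem then
gives
\begin{eqnarray*}
\rho^2\langle{\cal L}_4\rangle
&=&K\Bigl[\frac{\Delta_0^2}{2}(I-K_-)-sK\Bigr]
+\frac{\Delta_0^2}{4}\bigl[K_+K_--2KI-I^2\bigr]\\
&=&-sK^2-\frac{\Delta_0^2}{4}(K_-^2+I^2).
\end{eqnarray*}
The two-loop free energy is $\rho\langle{\cal L}_4\rangle$. Differentiating at
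$s=0$ and writing $I'=\partial I/\partial\Delta_0^2$, we find
\begin{equation}
\rho\sum_a\langle z_a^2\rangle
=I_0+I-\frac1\rho\Bigl[\frac{(I_0+I)^2}{2}+\Delta_0^2II'\Bigr].
\label{zz}
\end{equation}

In the second term of (\ref{response}) we have
\begin{eqnarray}
\rho^3\int_X\langle jj\rangle
&=&-2\sum_{ab}\int_XG_{ab}^2\,\partial_\parallel^2G_{ab}
\nonumber\\
&=&-\int_X\bigl[(G_0^2+G_\Delta^2)\,\partial_\parallel^2G_0
+2G_0G_\Delta\,\partial_\parallel^2G_\Delta\bigr].
\label{jj}
\end{eqnarray}
Isotropy replaces each $k_\parallel^2$ by $k^2/d$, and each $k^2$ can be
written in terms of the denominator of its own line. Then (\ref{jj}) becomes
$[(I_0+I)^2-W(\Delta_0)-W(0)/3]/d$, with
\begin{equation}
W(\Delta)=T^2\sum_{\omega_1,\omega_2}\int_{k_1,k_2}
\frac{2\Delta^2+\omega_1^2+\omega_2^2+\omega_3^2}{D_1D_2D_3}.
\label{W}
\end{equation}
Here $D_{1,2}=k_{1,2}^2+\omega_{1,2}^2+\Delta^2$ and $D_3=k_3^2+\omega_3^2$,
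and the three momenta and the three frequencies each add to zero. Altogether,
\begin{equation}
\rho_{\rm eff}=2\rho-I_0-I+\frac1\rho\Bigl[\frac{d-2}{2d}(I_0+I)^2
+\Delta_0^2II'+\frac{W(\Delta_0)+W(0)/3}{d}\Bigr].
\label{reff}
\end{equation}

Part of $W$ follows from a known factorization.\cite{ds} If three lines have
masses $|m_i|$ with $m_1+m_2+m_3=0$, then
\begin{equation}
\int_{k_1,k_2}\prod_{i=1}^3\frac{1}{k_i^2+m_i^2}
=\frac{d-2}{2(d-3)}\sum_{i<j}\frac{P(|m_i|)P(|m_j|)}{m_im_j},
\label{collinear}
\end{equation}
where terms containing a vanishing mass are omitted. For $W(0)$ we take
$m_i=\omega_i$. The numerator is $2(\omega_1^2+\omega_2^2+\omega_1\omega_2)$,
and only its last term survives the sum against $1/\omega_1\omega_2$. Thus
\begin{equation}
W(0)=3\,\frac{d-2}{d-3}\,I_0^2 .
\label{W0}
\end{equation}
For $\Delta>0$ we write $W=T\sum_\nu F(\nu)$ with $\nu=\omega_3$.
Equation~(\ref{collinear}) also covers $\nu=0$, and gives
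\begin{equation}
F(0)=-\frac{d-2}{d-3}\,T\sum_\omega P\bigl(\sqrt{\omega^2+\Delta^2}\bigr)^2
\longrightarrow-\frac{I}{\pi}.
\label{F0}
\end{equation}
The limit follows because $Z(s)=T\sum_\omega(\omega^2+\Delta^2)^{-s}$ has
$Z(0)=0$ and $Z'(0)=4\pi I$.

For $\nu\ne0$ we do the sum over $\omega_1$ by residues. The two massive lines
contribute equally. At $\omega_1=iE$, where $E^2=k_1^2+\Delta^2$, the numerator
of (\ref{W}) is $2(\nu^2+iE\nu+\Delta^2-E^2)$. A Feynman parameter gives the
remaining momentum integral in $d=2$:
\[
\int_{k_3}\frac{1}{D_2D_3}
=\frac1{4\pi}\int_0^1\frac{d\alpha}{(\nu+i\alpha E)^2+\alpha^2\Delta^2}
=\frac{1}{8\pi\Delta}\int_{E-\Delta}^{E+\Delta}\frac{dw}{\nu(\nu+iw)} .
\]
We multiply by the numerator, take the real part, and integrate with the
weight $\coth(E/2T)\,dE/2\pi$. This yields
\begin{equation}
F(\nu)=\frac{1}{8\pi^2\Delta}\int_\Delta^\infty dE\,\coth\frac{E}{2T}
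\int_{E-\Delta}^{E+\Delta}dw\,\frac{\nu^2+\Delta^2-E^2+Ew}{\nu^2+w^2}.
\label{Fnu}
\end{equation}
The $E$ integral converges, and no pole in $\epsilon$ arises at fixed $\nu$.

We now split $\coth(E/2T)$ into $1+2b(E/T)$. In the first part we integrate
over $E$ at fixed $w$, obtaining
\begin{equation}
F_{\rm vac}(\nu)=\frac{1}{8\pi^2\Delta}\Bigl[
\int_0^{2\Delta}dw\,\frac{w(\nu^2+w^2/6)}{\nu^2+w^2}
+\int_{2\Delta}^\infty dw\,\frac{2\Delta\nu^2+4\Delta^3/3}{\nu^2+w^2}\Bigr].
\label{Fvac}
\end{equation}
The integral $\int F_{\rm vac}\,d\nu/2\pi$ is the value of $W$ at $T=0$. The
Matsubara sum minus this integral is found by the replacements
$\nu^2\to-w^2$ in the numerators and $1/(\nu^2+w^2)\to b(w/T)/w$. In units of
$T^2/8\pi^2$, the result is the first line of (\ref{h}). We must also remove
the $\nu=0$ term $TF_{\rm vac}(0)=T\Delta/8\pi^2$, which adds $-x$.

In the part proportional to $b(E/T)$ we write the fraction in (\ref{Fnu}) as
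\[
1+\frac{\Delta^2-E^2+Ew-w^2}{\nu^2+w^2}.
\]
The second term, summed over $\nu\ne0$, gives the second line of (\ref{h}).
The first term contributes $-T\lambda/2\pi^2$ to $F(\nu)$. In $d$ dimensions
it carries a factor $|\nu|^{-2\epsilon}$, whose sum over $\nu\ne0$ tends to
$2\zeta(0)=-1$. It therefore adds $4\lambda$ in the same units. The static
term (\ref{F0}) adds $2x+4\lambda$. The thermal part of $W$ is thus finite and
equal to
\begin{equation}
W(\Delta)-W(\Delta)\big|_{T=0}=\frac{T^2}{8\pi^2}\bigl[x+8\lambda+h(x)\bigr].
\label{WT}
\end{equation}

It remains to express (\ref{reff}) in terms of ground-state quantities. A
single contraction in (\ref{quartic}) multiplies the gradient term of $\theta$
by $1-K/\rho$ and its mass term by $1-(K+I)/\rho$. The squared gap is
therefore $\Delta_0^2(1-I/\rho)$, with $I=-\Delta_0/4\pi$ at $T=0$. The $T=0$
value of (\ref{reff}) is $\rho_b$. It contains a logarithm, because
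(\ref{Fvac}) has a term $\Delta^2/12\pi|\nu|$ at large $\nu$. We find
\begin{eqnarray}
\Delta&=&\Delta_0\Bigl[1+\frac{\Delta_0}{8\pi\rho}+\dots\Bigr],\qquad
\Delta_0=1.696\sqrt{J_1J_2},
\label{delta}\\
\rho_b&=&2\rho+\frac{\Delta_0}{4\pi}
+\frac{\Delta_0^2}{24\pi^2\rho}\ln\frac{\rho}{\Delta_0}+O(J_2).
\label{rhob}
\end{eqnarray}
The term $\Delta_0/4\pi$ agrees with Ref.~\onlinecite{ytc}. The $O(J_2)$ term
is not universal, and it is the reason that (\ref{main}) is written with the
exact $\rho_b$.

The terms of $\rho_{\rm eff}-\rho_b$ can now be collected. By (\ref{W0}), the
$I_0^2$ terms in the bracket of (\ref{reff}) add to
\[
\frac{(d-1)(d-2)}{2d(d-3)}I_0^2=\frac{T^2}{32\pi^2}\Bigl(\frac1\epsilon+4L-3\Bigr).
\]
The cross term is
$-\epsilon I_0I=TI/4\pi=-(T^2/16\pi^2)(x+2\lambda)$, and its $x$ cancels that
of (\ref{WT}). The $I^2$ term vanishes as $\epsilon\to0$. When $\Delta_0$ is
replaced by $\Delta$, the thermal part of $-I+\Delta_0^2II'/\rho$ becomes
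$-I_T+\Delta^2I_TI'/\rho$, where $I_T=-T\lambda/2\pi$ and
$\Delta^2I'=-(\Delta/8\pi)\coth(x/2)$. The poles of $\rho_{\rm eff}/T$ are
$1/4\pi\epsilon+g/16\pi^2\epsilon$ with $g=T/2\rho$. These are precisely the
counterterms implied by (\ref{rg}). Subtracting them, we arrive at
\begin{equation}
\ell_b(\mu)=\frac1t+\lambda+L+t\Bigl[L-\frac34
+\Bigl(3+\frac x2\coth\frac x2\Bigr)\lambda+\frac{h(x)}{2}\Bigr]+O(t^2).
\label{ellb}
\end{equation}
Inserting this into (\ref{gap}) at $\mu=T$ gives (\ref{main}) and (\ref{f}).

The two limits of $h$ are elementary. For $x\to0$ the first line of (\ref{h})
tends to $-\pi^2/3$, and the second tends to
\[
-4\int_0^\infty dE\,b(E)\Bigl[\frac E2\coth\frac E2-1\Bigr]=\frac{\pi^2}{3}-4 .
\]
Hence $h(0)=-4$. For $x\to\infty$ only the first integral survives, and
$h\to-5\zeta(3)/3x$. It follows that
\begin{equation}
f\to3\ln x-\frac52\quad(x\to0),\qquad
f\to-\frac12-\frac{5\zeta(3)}{6x}\quad(x\to\infty).
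\label{limits}
\end{equation}
The single-plane value $-1/2$ is thus approached only as a power of
$T/\Delta$, and not exponentially.

The calculation can be checked in several ways. If we set $\Delta_0=0$ and
$I=I_0$ in (\ref{reff}) before taking $\epsilon\to0$, we get for each plane
\begin{equation}
\ell_1(\mu)=\frac{2\pi\rho}{T}+L+\frac{T}{2\pi\rho}\Bigl(L-\frac34\Bigr),
\label{ell1}
\end{equation}
which reproduces (\ref{xi1}). For large $x$, the optical mode can instead be
integrated out at $T=0$. With
$\vec n_{1,2}=\sqrt{1-\phi^2}\,\vec N\pm\vec\phi$, its fluctuation operator is
$-D^2+\Delta^2+\partial_\mu N^i\partial_\mu N^j-\delta^{ij}(\partial N)^2$,
where $D$ is the covariant derivative on the sphere. The heat-kernel
expansion\cite{vass} then generates the term
\[
-\frac{4(\partial_\mu\vec N\cdot\partial_\nu\vec N)^2
-(\partial_\mu\vec N\cdot\partial_\mu\vec N)^2}{96\pi\Delta}.
\]
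Its thermal average changes the stiffness by $-5\Pi/12\pi\Delta\rho_b$, where
$\Pi=\zeta(3)T^3/2\pi$ is the pressure of one massless boson. This equals the
large-$x$ limit of $T^2h/16\pi^2\rho$, as it should. A check of $h(0)$ is
given below.

We next consider $\Delta\ll T$. The logarithm in (\ref{limits}) shows that the
expansion (\ref{main}) fails once $t\ln(1/x)$ is of order unity. In this
regime each plane should first be reduced to a classical model. The two
classical planes are coupled through a running mass,
\begin{equation}
m^2(\mu)=\frac{4\pi J_2\bar M_1^2(\mu)}{T\ell_1(\mu)}.
\label{mass}
\end{equation}
We remove the relative mode at the scale $m$ defined by $m(m)=m$, and from
here on write $\ell=\ell_1(m)$. There is no other scale in this step, so
$\ell_b(m)-2\ell$ is a series in $1/\ell$ with numerical coefficients.

These coefficients can be read off where both expansions hold. With
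$x_0=\Delta_0/T\ll1$, Eq.~(\ref{ellb}) becomes
\[
\ell_b(\mu)=\frac{4\pi\rho}{T}+\ln x_0+L+t\Bigl(L+4\ln x_0-\frac{11}{4}\Bigr).
\]
Equations (\ref{rg}) and (\ref{mass}) give $m(\mu)=\Delta_0(1+tL)$, so that
$L=(1+t)\ln x_0$ at $\mu=m$. When twice (\ref{ell1}) is subtracted, all
logarithms cancel, as they must, and $t/4$ is left. Therefore
\begin{equation}
\ell_b(m)=2\ell+\frac{1}{8\ell}+O(\ell^{-2}).
\label{threshold}
\end{equation}
We can confirm this by keeping only zero frequencies in (\ref{reff}). Then
$I_0=0$, $I=TP(m)$, and $W=-I^2(d-2)/(d-3)$, and the bracket equals
$(-5\epsilon/2+\epsilon^2/2)I^2$. Its finite part at $\mu=m$ is $T^2/32\pi^2$,
which is again the term $1/8\ell$. This verifies $h(0)=-4$ independently of
(\ref{Fnu}).

We now apply (\ref{gap}) at $\mu=m$ to both systems. The corrections of order
$1/\ell$ cancel in the ratio, leaving
\begin{equation}
R\equiv\frac{\xi}{\xi_1}=\frac{e^\ell}{2}\bigl[1+O(\ell^{-2})\bigr].
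\label{R}
\end{equation}
To eliminate $\ell$, we note that (\ref{amp}) and (\ref{mass}) give
$m^2=4\pi J_2{\cal A}_1^2(\ell+2)/T$, while (\ref{gap}) gives
$(m\xi_1)^2=(eR/4\ell)^2(1+1/2\ell)$. Since $\bar M_1(T)=M$ at one-loop order,
the single-plane amplitude is ${\cal A}_1=(MT/2\pi\rho)(1-T/2\pi\rho)$.
Combining these relations, we obtain the scaling law
\begin{equation}
\frac{R^2}{\bigl(\ln2R+\frac12\bigr)^3}
=\frac{16}{\pi e^2}\,\frac{J_2M^2T}{\rho^2}
\Bigl(1-\frac{T}{\pi\rho}\Bigr)\,\xi_1^2 .
\label{law}
\end{equation}
It holds for $c/\xi_1\ll\Delta\ll T$, up to relative corrections of order
$1/\ln^2R$ and terms that vanish with $\Delta/T$. Thus $\xi$ is proportional
to $\sqrt{J_2}\,\xi_1^2(\ln R)^{3/2}$, with no free constant. By (\ref{amp}),
the right side of (\ref{law}) is a universal multiple of $J_2$ times the
staggered susceptibility of one plane. Together, (\ref{main}) and (\ref{law})
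cover all weak couplings for which the enhancement $R$ is large.

For the structure factor we also need the amplitude ${\cal A}_b$. At one-loop
order $\bar M_b=M(1-\langle\theta_a^2+z_a^2\rangle/2)$, which after
subtraction is
\[
\bar M_b(\mu)=M\bigl\{1+t\,[L+\ln(2\sinh(x/2))]\bigr\}.
\]
The same factor multiplies $4\pi\rho/T$ in $\ell_b$. At fixed $x$ the gap
therefore drops out of (\ref{amp}), and
${\cal A}_b=(MT/4\pi\rho)(1-T/4\pi\rho)$. For $x\ll1$ the same expression
shows that $\bar M_b(m)=\bar M_1(m)$ to one-loop order, so that
${\cal A}_b/{\cal A}_1=(\ell+1)/(2\ell+1)$. Since $\ln2R=2\pi\rho/T+O(1)$ at
fixed $x$, both cases are described by
\begin{equation}
\frac{{\cal A}_b}{{\cal A}_1}=\frac12\Bigl[1+\frac{1}{2\ln2R}+O(\ln^{-2}R)\Bigr].
\label{ratio}
\end{equation}
Let $S_-$ and $\chi_-$ be the structure factor and the static susceptibility
of $S^z_{1i}-S^z_{2i}$ at wave vector $(\pi,\pi)$. As in Ref.~\onlinecite{ss},
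we normalize them to reduce to the single-plane quantities $S_1$ and $\chi_1$
at $J_2=0$. Then $S_-=2{\cal A}_b^2\xi^2\int\Phi$ and
$S_1={\cal A}_1^2\xi_1^2\int\Phi$. The function $\Phi$ cancels in the ratio:
\begin{equation}
\frac{S_-}{S_1}=\frac{\chi_-}{\chi_1}
=\frac{R^2}{2}\Bigl[1+\frac{1}{\ln2R}+O(\ln^{-2}R)\Bigr].
\label{S}
\end{equation}

The ratio $S_-/T\chi_-$ was used in Ref.~\onlinecite{ss} to detect the onset
of RC behavior. The difference $S_--T\chi_-$ comes from the nonzero Matsubara
frequencies. At leading order, the rotationally averaged susceptibility at
such a frequency is $2M^2c^2/3\rho\omega^2$, both for one plane and for two.
Summing over $\omega\neq0$ gives
\begin{equation}
\frac{S_-}{T\chi_-}-1=\frac{M^2c^2}{18\rho T^2\chi_-}\,[1+O(t)].
\end{equation}
The coupling thus reduces the deviation from the classical value $1$ by a
factor $2/R^2$.

The effect is equally direct in the spin-echo decay. We use the
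Pennington--Slichter expression\cite{ps} in the form adopted in
Ref.~\onlinecite{ss}. In it, $1/T_{2G}^2$ is proportional to the sum of the
squared induced nuclear couplings over the sites of both planes. For large
$\xi$ the sum is dominated by distances $r\sim\xi$. There the induced coupling
has magnitude $\frac12(A_\parallel-4B)^2C(r)/T$ in either plane, where
$A_\parallel$ and $B$ are the on-site and transferred hyperfine constants.
Hence $1/T_{2G}^2$ is proportional to $2{\cal A}_b^4\xi^2\int\Phi^2$ for the
bilayer, and to ${\cal A}_1^4\xi_1^2\int\Phi^2$ for one plane. With
(\ref{ratio}) we get
\begin{equation}
\frac{1/T_{2G}(J_2)}{1/T_{2G}(0)}
=\frac{R}{2\sqrt2}\Bigl[1+\frac{1}{\ln2R}+O(\ln^{-2}R)\Bigr].
\label{T2}
\end{equation}
The hyperfine constants have dropped out. For $\Delta\ll T$, the ratio $R$ is
given by (\ref{law}). At fixed $x$, Eqs.~(\ref{xi1}) and (\ref{main}) give
\begin{equation}
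R=\frac{\rho}{\rho_b}\,e^{2\pi(\rho_b-\rho)/T}(1-e^{-x})
\bigl\{1+t\,[f(x)+1]+O(t^2)\bigr\}.
\end{equation}
To leading order the rate is therefore enhanced by
$e^{2\pi\rho/T}\sinh(\Delta/2T)/2\sqrt2$, and it measures $J_2$ through
(\ref{delta}).

These are asymptotic results, and the published simulations do not reach low
enough temperatures to test them. The largest length reported in
Ref.~\onlinecite{ytc} is $\xi=59.7(4)$, at $J_2/J_1=0.08$ and $T/J_1=0.35$. For
this coupling, (\ref{delta}) and the first two terms of (\ref{rhob}) give
$\Delta\approx0.53J_1$ and $\rho_b\approx0.40J_1$. The leading factor in
(\ref{main}) is then about $230$. The two-loop term lowers it to about $160$,
which is still too large by a factor of nearly three. The data themselves
indicate that the asymptotic regime has not been reached. Between the two
lowest temperatures their slope $d\ln\xi/d(1/T)$ is $4.0J_1$, whereas the
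limiting slope $2\pi\rho_b$ is about $2.5J_1$. Moreover, $\Delta\xi_1/c$ is
only about $3$ there. Corrections in inverse powers of this quantity lie
beyond all orders in $t$, and we have not calculated them. Simulations
therefore remain necessary for a quantitative analysis of YBa$_2$Cu$_3$O$_6$
above its N\'eel temperature.

To summarize, we have determined the low-temperature enhancement of
antiferromagnetic correlations by a weak intrabilayer coupling, including its
first correction. The correlation length is given by (\ref{main}) when the
optical gap is comparable to $T$, and by the scaling law (\ref{law}) when the
gap is much smaller. The structure factor and $1/T_{2G}$ follow from
(\ref{S}) and (\ref{T2}) without further parameters. The enhancement found
numerically in Ref.~\onlinecite{ss} for three couplings is thereby given, at
low temperatures, as an explicit function of $J_2$ and $T$, to the accuracy
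previously available only for a single plane.

\end{document}
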